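\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\RP}{{\mathbb RP}}
\newcommand{\CP}{{\mathbb CP}}
\newcommand{\m}{{\mathfrak m}}

\begin{document}

\title[Complements of discriminants in arbitrary modality]{Complements of discriminants of real function singularities of arbitrary modality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{discriminant, singularity, Milnor number, smoothing}
\subjclass{Primary: 14B07. Secondary: 14P25}

\begin{abstract}
The complement of the discriminant of any isolated real function singularity of corank $n$ and Milnor number $\mu$ has at most $C_n^\mu$ local components, where $C_n$ is explicit. A lower bound of the same exponential order holds for all non-simple semi-quasihomogeneous singularities of corank two, and for those of higher corank with three small weights. We also show that the list of components depends on the modulus for the class $J_{3,0}$, which follows the parabolic class $J_{10}=J_{2,0}$ in its series.
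\end{abstract}

\maketitle

\section{Introduction}

Let $f:(\R^n,0)\to(\R,0)$ be an analytic germ with a critical point of finite Milnor number $\mu$, and let $\{f_\lambda\}$, $\lambda\in\R^l$, be a versal deformation of $f$. Its {\em discriminant} $\Sigma$ consists of the small $\lambda$ for which the hypersurface $f_\lambda=0$ has a real singular point near the origin. Denote by $N(f)$ the number of connected components of the complement of $\Sigma$ in a small ball centered at $0\in\R^l$. This number depends neither on the versal deformation nor on the choice of $f$ in its stable equivalence class, see \cite{AVGZ}, \cite{II}. We therefore assume that $f\in\m^3$, where $\m$ is the maximal ideal. Thus $n\geq 1$ is the {\em corank} of the singularity.

For simple singularities the components were described by E.~Looijenga \cite{Lo} and listed by V.~Vassiliev \cite{simple}. The main theorem of \cite{para} bounds $N(f)$ from below for the eight parabolic classes. The exact values, found in \cite{II}, are shown in Table \ref{t1}. The class $X_{10}$ is studied in \cite{X10}. These results on non-simple singularities rest on a computer enumeration, carried out for each class separately.

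\begin{table}[h]
\caption{Numbers of components for parabolic singularities}
\label{t1}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Class & $P_8^1$ & $P_8^2$ & $\pm X_9$ & $X_9^1$ & $X_9^2$ & $J_{10}^1$ & $J_{10}^3$\\
\hline
$N(f)$ & 7 & 15 & 7 & 14 & 52 & 13 & 33\\
\hline
\end{tabular}
\end{table}

Here we estimate $N(f)$ from both sides, with no restriction on the modality and no use of a computer.

\begin{theorem}
\label{upper}
For every real singularity of corank $n$ and Milnor number $\mu$,
$$N(f)\leq C_n^{\,\mu},\qquad\mbox{where}\quad C_n=18\cdot 4^n\,(n+1)!\,.$$
\end{theorem}

Recall that $f$ is {\em semi-quasihomogeneous} with positive weights $w_1,\dots,w_n$ if it is the sum of a polynomial $f_0$ of weight 1, having finite Milnor number, and terms of greater weight. All simple and parabolic singularities are of this kind.

\begin{theorem}
\label{lower}
There are constants $c_n>0$ and an absolute constant $\varepsilon>0$ such that
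$$N(f)\geq \exp(c_n\mu)$$
for every real semi-quasihomogeneous singularity of corank $n$ satisfying one of the following conditions:

{\rm a)} $n=2$, and $f$ is not simple;

{\rm b)} $n\geq3$, and at least three of the weights do not exceed $\varepsilon$.
\end{theorem}

So $\log N(f)$ has exactly the order $\mu$ for all these singularities. The exception in a) is necessary, since $N(D_\mu)$ grows polynomially \cite{simple}. The functions $x_1^d+\dots+x_n^d$ show that the order of the bound in Theorem \ref{upper} is optimal in each corank $n\geq2$.

A table such as Table \ref{t1} makes sense because all singularities of a parabolic class have the same list of components, see \cite{LoEll}, \cite{para}. This fails in modality two. The functions
\begin{equation}
\label{j30}
x^3+\alpha xy^6+y^9,\qquad \alpha\geq0,
\end{equation}
form a connected family of singularities of class $J_{3,0}$, all with $\mu=16$.

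\begin{theorem}
\label{modulus}
For $\alpha=0$ the function $(\ref{j30})$ has arbitrarily small non-dis\-cri\-mi\-nant perturbations whose zero set near the origin consists of an arc, three ovals on one side of it, and four ovals on the other side. For $\alpha>0$ no sufficiently small perturbation has such a zero set.
\end{theorem}

\begin{remark}\rm
Theorems \ref{upper} and \ref{lower} give the order of growth of $N(f)$, not its exact values. In particular, they do not recover Table \ref{t1}. Theorem \ref{modulus} compares the lists of components; we do not compute their total numbers.
\end{remark}

The proof of Theorem \ref{upper} counts the critical points of a function that has a maximum in each component. This is a classical method \cite{Mil}, \cite{War}; for its logarithmic form see \cite{BSW}, \cite{RW}. Applied to an equation of the discriminant, it loses a factor $\log\mu$ in the exponent. To avoid this loss, we treat the critical points of $f_\lambda$ as additional unknowns. The resulting system has low degree and is symmetric in these points, so its B\'ezout number can be divided by $\mu!$.

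Theorem \ref{upper} is proved in \S\ref{sup}, Theorem \ref{lower} in \S\S\ref{sinv}--\ref{stwo}, and Theorem \ref{modulus} in \S\ref{sj}.

\section{The upper bound}
\label{sup}

\subsection{Polynomial models}
We need a versal deformation of low degree. E.~Shustin \cite{Sh} realized all complex critical points in two variables by polynomials of degree $O(\sqrt\mu)$, and conjectured the analogous bound for any $n$. We prove the real version that we need by the fixed point argument used in the theory of generic initial ideals. Put $\mathcal O=\R\{x_1,\dots,x_n\}$.

\begin{lemma}
\label{borel}
Let $I\subset\mathcal O$ be an ideal of finite codimension $L\geq1$. After a suitable change of coordinates, $\mathcal O/I$ is spanned by the monomials of degree less than $2(n!\,L)^{1/n}$.
\end{lemma}

\noindent{\it Proof.}
Since $\m^L\subset I$, we may regard the complexification of $I$ as an ideal of $A=\C[x]/\m^{L+1}$. Let $G$ be the group of automorphisms of $A$ with diagonal linear part. It is connected and solvable, and its real points are Zariski dense. It acts on the projective variety of ideals of codimension $L$ in $A$.

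By Borel's theorem, a connected solvable group acting on a non-empty projective variety has a fixed point \cite[10.4]{Bo}. So the closure of the orbit of $I$ contains a $G$-invariant ideal. Its preimage $I_0\subset\C[x]$ is generated by monomials and is stable under all vector fields $x_jx_k\,\partial/\partial x_i$.

Let $e$ be the least degree of a monomial in $I_0$. Then $L\geq\binom{e+n-1}{n}\geq e^n/n!$. Our vector fields allow us to replace the $e$ linear factors of such a monomial, one after another, by arbitrary quadratic monomials. Hence $\m^{2e}\subset I_0$, and the monomials of degree less than $2e$ span the quotient by $I_0$. The last property of an ideal is Zariski open. It therefore holds for the image of $I$ under some real element of $G$. \hfill$\Box$

\begin{proposition}
\label{model}
In suitable coordinates $f$ has a versal deformation $F=f+\sum_{a=1}^\mu\lambda_ag_a$, where $f$ and all $g_a$ are real polynomials of degree at most $d$, and $d^n\leq2^n(n+1)!\,\mu$.
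\end{proposition}

\noindent{\it Proof.}
Let $J$ be the Jacobian ideal of $f$. The module $J/J^2$ has $n$ generators over $\mathcal O/J$, so $J^2$ has codimension at most $(n+1)\mu$. By Lemma \ref{borel} we may assume that the monomials of degree at most $d$ span $\mathcal O/J^2$, with $d$ as required. Thus some polynomial of degree at most $d$ has the form $P=f+\nabla f^{T}M(x)\nabla f$, where $M$ is an analytic matrix.

Tougeron's argument shows that $P$ is equivalent to $f$. Namely, write $f(x+v)=f(x)+\nabla f^Tv+v^TH(x,v)v$. Here $H(0,0)=0$, because $f\in\m^3$. The matrix equation
$$Q+Q^TH(x,Q\nabla f)\,Q=M(x)$$
reduces to $Q=M(0)$ at $x=0$. By the implicit function theorem it has an analytic solution $Q(x)$. Then $P(x)=f(x+Q\nabla f)$, and the substitution is the identity modulo $\m^2$.

Finally, the partial derivatives of $P-f$ lie in $\m J$. By Nakayama's lemma the Jacobian ideal of $P$ equals $J$. For the $g_a$ we take monomials of degree at most $d$ forming a basis of $\mathcal O/J$. \hfill$\Box$

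\subsection{Counting the components}

\begin{proposition}
\label{count}
If $F=f+\sum_{a=1}^\mu\lambda_ag_a$ is versal, and $f$ and all $g_a$ are real polynomials of degree at most $d$, then
$$N(f)\leq 3\,\bigl(6\,(2d)^n\bigr)^\mu/\mu!\,.$$
\end{proposition}

\noindent{\it Proof.}
For small $\lambda\in\C^\mu$ the function $f_\lambda$ has $\mu$ complex critical points near the origin, counted with multiplicities. The product $\Delta(\lambda)$ of its values at these points is holomorphic, is real for real $\lambda$, and vanishes on $\Sigma$. By versality $\Delta\not\equiv0$, and the set $\mathcal C$ of parameters for which one of these points is degenerate is a proper analytic subset.

Fix a small $r>0$ and put
$$W=\{\lambda\in\R^\mu:\ |\lambda|<r,\ \Delta(\lambda)\neq0\},\qquad
\Psi=\log|\Delta|+\log(r^2-|\lambda|^2).$$
The set $W$ is dense in the complement of $\Sigma$ in the ball, so it has at least $N(f)$ components. The image of $\mathcal C\cap W$ under $\nabla\Psi$ has measure zero. By Sard's theorem we can choose a regular value $c\in\R^\mu$ of $\nabla\Psi$ outside this image.

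The function $\Psi-\langle c,\lambda\rangle$ tends to $-\infty$ at the boundary of $W$, and hence has a maximum in each component of $W$. At such a point $\lambda^*$ the Hessian of $\Psi$ is non-degenerate. Moreover, $f_{\lambda^*}$ has $\mu$ distinct Morse critical points near the origin.

Consider the following system in the unknowns $\lambda\in\C^\mu$, $z_1,\dots,z_\mu\in\C^n$ and $t_1,\dots,t_\mu,s\in\C$:
\begin{align}
\nabla_xF(z_i,\lambda)&=0, && i=1,\dots,\mu,\label{e1}\\
t_iF(z_i,\lambda)&=1, && i=1,\dots,\mu,\label{e2}\\
s\,(r^2-\lambda_1^2-\dots-\lambda_\mu^2)&=1,\label{e3}\\
\textstyle\sum_i t_ig_a(z_i)-2s\lambda_a&=c_a, && a=1,\dots,\mu.\label{e4}
\end{align}
Fix an ordering of the critical points of $f_{\lambda^*}$. Near the corresponding point, equations (\ref{e1})--(\ref{e3}) determine $z_i$, $t_i$ and $s$ as holomorphic functions of $\lambda$. The derivative of the critical value $F(z_i(\lambda),\lambda)$ in $\lambda_a$ equals $g_a(z_i)$. So (\ref{e4}) becomes the equation $\nabla\Psi(\lambda)=c$, of which $\lambda^*$ is a non-degenerate root. Each component of $W$ thus gives $\mu!$ distinct isolated solutions of the system.

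Now substitute $\lambda_a=r+\xi_a^d$, $t_i=\tau_i^d$, $s=\sigma^d$. At our solutions $\lambda_a-r$, $t_i$ and $s$ are non-zero, so each of them gives $d^{2\mu+1}$ isolated solutions of the new system. The degrees of the new equations (\ref{e1})--(\ref{e4}) are at most $2d$, $3d$, $3d$ and $2d$, respectively. By B\'ezout's inequality for isolated solutions,
$$N(f)\cdot\mu!\cdot d^{2\mu+1}\leq(2d)^{n\mu}(3d)^{\mu+1}(2d)^\mu .$$
This is the required estimate. \hfill$\Box$
\medskip

\noindent{\it Proof of Theorem \ref{upper}.}
Combine Propositions \ref{model} and \ref{count} with the inequality $\mu^\mu/\mu!\leq3^{\mu-1}$. \hfill$\Box$

\begin{problem}\rm
Can $C_n$ be replaced by an absolute constant? Since $\mu\geq2^n$, Theorem \ref{upper} gives $\log N(f)=O(\mu\log\mu\,\log\log\mu)$ uniformly in $n$. We have not been able to remove the logarithms.
\end{problem}

\section{Invariants of components and their realization}
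\label{sinv}

From now on $n\geq2$ and $f$ is semi-quasihomogeneous. Since $\nabla f_0$ does not vanish on the $x_i$-axis, $f_0$ contains a monomial $x_i^kx_j$ with $k\geq2$ (possibly $j=i$). Hence all $w_i<1/2$. Also, $\mu=\prod(1/w_i-1)<\prod 1/w_i$, see \cite[\S12]{AVGZ}.

\subsection{Closed pieces of the zero set}
Let $B\subset\R^n$ be a small closed ball centered at the origin. Along a path in the complement of $\Sigma$, the set $\{f_\lambda\leq0\}\cap B$ changes by an isotopy of $B$. We call a component of this set, or of $\{f_\lambda=0\}\cap B$, {\em closed} if it does not meet $\partial B$.

Each of these two sets has at most $\mu$ closed components. Indeed, a closed component of the first contains a local minimum. For the second, there is an extremum in the region adjoining the component from inside.

We always have $N(f)\geq2$. Indeed, take a generic small $\eta>0$ and $0<\delta\ll\eta$. Then the zero sets of the two functions $f+\eta|x|^2\pm\delta$ differ by one small sphere. Consequently, for Theorem \ref{lower} it suffices to prove an estimate
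\begin{equation}
\label{goal}
N(f)\geq\exp(a\mu)/(b\mu),
\end{equation}
where $a,b>0$ depend only on $n$. Bounded values of $\mu$ may be ignored.

\subsection{Two realization lemmas}
The first lemma is the simplest case of O.~Viro's patchworking \cite{Vi}.

\begin{lemma}
\label{implant}
Let $g$ be a polynomial all of whose monomials have weight less than $1$. Then there are perturbations $h_\delta\to f$ which, after a rescaling of the coordinates and multiplication by a positive constant, tend to $g$ in the $C^1$-norm on compact sets.
\end{lemma}

\noindent{\it Proof.}
Take $\theta<1$ exceeding the weights of all monomials of $g$. Put $h_\delta(x)=f(x)+\delta^\theta g(\delta^{-w}x)$, where $\delta^wx=(\delta^{w_1}x_1,\dots,\delta^{w_n}x_n)$. As $\delta\to+0$, we have $h_\delta\to f$ and $\delta^{-\theta}h_\delta(\delta^wx)\to g(x)$. \hfill$\Box$
\medskip

These perturbations belong to the versal deformation of $f$ by all polynomials of sufficiently large bounded degree. Here and below we make a perturbation non-discriminant by adding a much smaller constant.

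The second lemma is a variant, with a separate degree for each variable, of the approximation results in \cite{LS}.

\begin{lemma}
\label{approx}
For each $m$ there is a constant $K_m$ with the following property. Let $\Pi=\prod_{i=1}^m[-L_i,L_i]$, where the $L_i$ are positive integers. Let $\Omega\subset\Pi$ be a compact smooth domain whose boundary has an embedded normal tube of radius $1$ contained in $\Pi$. Then there is a polynomial $g$ with $\deg_{x_i}g\leq K_mL_i$, positive on $\partial\Pi$ and without singular zeros in $\Pi$, such that $\{g\leq0\}\cap\Pi$ is isotopic to $\Omega$.
\end{lemma}

\noindent{\it Proof.}
Fix a smooth odd non-decreasing function $\chi(t)$, equal to $t$ for $|t|\leq1/4$ and constant for $t\geq1/2$. Let $\varphi$ be its composition with the signed distance to $\partial\Omega$, taken negative in $\Omega$. The principal curvatures of $\partial\Omega$ are at most 1 in absolute value, so the $C^2$-norm of $\varphi$ is bounded in terms of $m$. At each point either $|\varphi|\geq1/4$ or $|\nabla\varphi|=1$. It suffices to find $g$ such that $g-\varphi$ and its gradient have norm less than $1/4$ on $\Pi$, since the linear homotopy then gives the isotopy.

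Substitute $x_i=2L_i\cos(s_i/L_i)$ in $\varphi$. The resulting function is even and $2\pi L_i$-periodic in $s_i$, and its $C^2$-norm is again bounded in terms of $m$. Take its Fej\'er mean of order $KL_i$ in each variable $s_i/L_i$. This is a convolution with a product of probability kernels, each having mass $O(1/(K\eta))$ outside $\{|s_i|\leq\eta\}$, uniformly in $L_i$. So the means converge in $C^1$ as $K\to\infty$, uniformly in $\Pi$ and $\Omega$.

The mean is a polynomial of degree at most $KL_i$ in $x_i$. Since $|dx_i/ds_i|\geq\sqrt3$ over $\Pi$, the convergence also holds in the coordinates $x_i$ on $\Pi$. \hfill$\Box$

\section{Corank at least three: chains of rings}
\label{sthree}

Our invariant in this section is the set of fundamental groups of the closed components of $\{f_\lambda\leq0\}\cap B$. It has at most $\mu$ elements.

The {\em graph group} of a finite graph has one generator for each vertex, with the relations that adjacent generators commute. By a theorem of C.~Droms \cite{Dr}, two graph groups are isomorphic only if their graphs are.

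\begin{proposition}
\label{rings}
For each $m\geq3$ there is a positive integer $A_m$ with the following property. Let $q_1,\dots,q_m$ be positive integers with product $R\geq5$. Then the box $\prod[-A_mq_i,A_mq_i]$ contains at least $2^{R-5}$ connected domains which satisfy the assumptions of Lemma \ref{approx} and have pairwise non-isomorphic fundamental groups.
\end{proposition}

\noindent{\it Proof.}
Take a path with $R$ vertices, and attach a leaf to each vertex in some subset of the vertices $3,\dots,R-2$. The original path is the unique longest path of the resulting tree. So we get at least $2^{R-5}$ non-isomorphic trees.

Represent such a tree by a link in a long solid cylinder in $\R^3$. The link is an ordinary chain of $R$ rings, with a small meridian of the corresponding ring for each added leaf. Adding a meridian to a component of a link is a connected sum with the Hopf link. By van Kampen's theorem it amalgamates $\Z^2$ with the link group along the meridian of that component. By induction, the cylinder with a tubular neighborhood of our link removed has the graph group of the tree as its fundamental group. Multiply this domain by a disc of dimension $m-3$ and smooth the corners.

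The box $\prod[-q_i,q_i]$ consists of $R$ cubes of side 2. They can be ordered so that consecutive cubes share a facet. Lay the cylinder along this sequence, one ring of the chain per cube, going straight or turning through a right angle in each cube. This can be done using, up to isometry, a finite list of local models that depends only on $m$. After dilation by a constant $A_m$, the boundaries of all our domains have the required tubes of radius 1. \hfill$\Box$
\medskip

\noindent{\it Proof of Theorem \ref{lower} in case} b).
Put $\varepsilon_m=1/(2mK_mA_m)$ and $\varepsilon=\varepsilon_3$. Order the weights so that $w_1\leq\dots\leq w_n$. Let $m$ be the greatest of the indices $3,\dots,n$ for which $w_m\leq\varepsilon_m$. For $i\leq m$ put $q_i=\lfloor\varepsilon_m/w_i\rfloor\geq1$.

We have $1/w_i\leq2q_i/\varepsilon_m$ for $i\leq m$, and $1/w_i<1/\varepsilon_i$ for $i>m$. Hence $R=\prod q_i$ is at least $\mu$ times a positive constant depending only on $n$. We may assume that $R\geq5$.

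Apply Lemma \ref{approx} to a domain $\Omega$ from Proposition \ref{rings}. All monomials of the resulting polynomial $g(x_1,\dots,x_m)$ have weight at most $1/2$. Therefore all monomials of
$$g^+=g+x_{m+1}^2+\dots+x_n^2$$
have weight less than 1. For large $T$, the function $g^+$ is positive on the boundary of the box $\Pi\times[-T,T]^{n-m}$ and has no singular zeros in it. The part of $\{g^+\leq0\}$ in this box is homotopy equivalent to $\Omega$.

By Lemma \ref{implant}, $\pi_1(\Omega)$ belongs to our invariant for some arbitrarily small perturbation of $f$. Thus $N(f)\geq2^{R-5}/\mu$, which gives (\ref{goal}). \hfill$\Box$

\begin{problem}\rm
Does Theorem \ref{lower} hold for $n\geq3$ without the condition on the weights?
\end{problem}

\section{Corank two: sequences of nests}
\label{stwo}

\subsection{A normal form}
Denote the variables by $x,y$ so that $\rho=w_x/w_y\geq1$. Since $y^2$ does not divide $f_0$, the monomial of $f_0$ of the highest degree $k$ in $x$ is $x^k$ or $x^ky$. Therefore
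\begin{equation}
\label{mu2}
kw_x\leq1\leq(k+1)w_x,\qquad \mu<(k+1)^2\rho .
\end{equation}
Up to a constant factor, one of the partial derivatives of $f_0$ is monic of degree at most $k$ in $x$. So the local algebra of $f_0$ has a basis of monomials of degree less than $k$ in $x$.

By Arnold's normal form theorem, $f$ is equivalent to the sum of $f_0$ and a linear combination of the basis monomials of weight greater than 1. The same basis serves for the local algebra of this sum \cite[\S\S12.2, 12.6]{AVGZ}. We assume that $f$ has this form. Adding all polynomials of degree at most $k$ in $x$, and of sufficiently large bounded degree in $y$, gives a versal deformation. We call it the {\em restricted} deformation.

If $k\leq2$, then $f$ contains $x^2y$ but not $x^3$. Its cubic part is then neither zero nor a cube, so $f$ is of type $D_\mu$. Hence $k\geq3$ in case a) of Theorem \ref{lower}.

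\subsection{Trees of ovals}
The ovals of a curve, ordered by nesting, form a forest. The {\em tree of an oval} consists of this oval and all ovals inside it. The following lemma is a form of the lower bound of S.~Orevkov and V.~Kharlamov \cite{OK} for plane curves. We include a short proof.

\begin{lemma}
\label{trees}
There is a constant $c>0$ with the following properties.

{\rm 1.} For all large $D$, at least $\exp(cD^2)$ trees occur as trees of ovals of curves $g=0$, where $\deg g<D$ and $g$ has no singular zeros on or inside the oval.

{\rm 2.} For $\nu\geq2$, let $\mathcal F_\nu$ be the set of forests of depth less than $\nu$ realized by non-singular real curves of the form
\begin{equation}
\label{block}
(x^2+y^2)^\nu+\sum_{u+v<2\nu}b_{uv}x^uy^v=0 .
\end{equation}
Then $|\mathcal F_\nu|\geq\exp(c\nu^2)$.
\end{lemma}

\noindent{\it Proof.}
1. Let $T_0$ consist of the six trees given by an oval with $0,1,\dots,5$ empty ovals inside. A tree of $T_{j+1}$ is obtained by placing four pictures from $T_j$ in a $2\times2$ array and surrounding them by an oval. Then $|T_{j+1}|\geq|T_j|^4/24$, so $|T_j|\geq3\cdot2^{4^j}$. These pictures can be drawn, with normal tubes of radius 1, in a square of side $s_j$, where $s_{j+1}=2s_j+O(1)$. By Lemma \ref{approx} they are realized in degree $O(2^j)$.

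2. The set $\mathcal F_\nu$ always contains the empty forest and the single oval, so we may assume that $\nu$ is large. Take $g$ from statement 1 with $D=2\nu$. Add to it a small positive multiple of $(x^2+y^2)^\nu$ and a small generic constant. The chosen tree persists, and we get a curve of the form (\ref{block}). Such a curve has at most $4\nu^2$ ovals, so we obtain at least $\exp(4c\nu^2)/(4\nu^2)$ forests. At most one of them has depth $\geq\nu$, because by B\'ezout's theorem a nest of $\nu$ ovals exhausts the curve. It remains to decrease $c$. \hfill$\Box$
\medskip

Suppose that $\rho\leq3$. All monomials of degree less than $k$ have weight less than 1. For large $k$, Lemmas \ref{implant} and \ref{trees} show that at least $\exp(ck^2)$ trees of ovals occur for small perturbations of $f$. One component of the complement of $\Sigma$ accounts for at most $\mu$ of them. Together with (\ref{mu2}) this gives (\ref{goal}).

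\subsection{An invariant beyond the topological type}
For large $\rho$ we also use the order of the ovals. This develops the B\'ezout argument applied to $J_{10}$ in \cite{para}. Put $\nu=\lfloor k/2\rfloor$, and consider a non-discriminant function of the restricted deformation.

\begin{definition}\rm
A {\em marker} is an oval lying inside exactly $\nu-1$ other ovals. The {\em shadow} of an oval is the projection of its open interior to the $y$-axis.
\end{definition}

The shadow of a marker is disjoint from the shadow of every other oval that does not surround it. Otherwise some line $y=\mbox{const}$ would meet the curve in at least $2\nu+2>k$ points. This line would then be contained in the curve, which is impossible since it meets an oval.

Thus the markers are linearly ordered. Each oval that is not a marker and surrounds no marker belongs to a definite gap between markers, or to one of the two ends. Record the sign of the function inside each marker, and the forest formed by the ovals of each gap. Shadows vary continuously along a path in the complement of $\Sigma$, so this record is an invariant of the component. It involves at most $\mu$ markers.

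\begin{proposition}
\label{words}
Let $r\geq1$ be an integer with $R=2r+1<\rho$. If $k=3$, then $N(f)\geq2^R/\mu$. If $k\geq4$, then $N(f)\geq|\mathcal F_\nu|^r/\mu$.
\end{proposition}

\noindent{\it Proof.}
Choose $R$ non-singular curves of the form (\ref{block}). For $k=3$ all of them are circles. For $k\geq4$ the curves with odd numbers are nests of $\nu$ concentric circles, and those with even numbers realize arbitrary elements of $\mathcal F_\nu$.

Let $c_{uv}(y)$ be the polynomial of degree less than $R$ whose value at $y=j$ is the coefficient $b_{uv}$ of the $j$th curve. Put $P(y)=\prod_{j=1}^R(y-j)$ and
$$G=(x^2+P^2)^\nu+\sum_{u+v<2\nu}\tau^{2\nu-u-v}c_{uv}(y)\,x^uP^v .$$
At the zeros of $G$ in the strip $0\leq y\leq R+1$ we have $x^2+P^2=O(\tau^2)$. In the coordinates $(x/\tau,P/\tau)$ near $(0,j)$, the function $\tau^{-2\nu}G$ tends to the equation of the $j$th curve as $\tau\to+0$. So for a fixed small $\tau$ the zero set of $G$ in the strip consists of small copies of our $R$ curves, in the given order.

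For even $k$ put $g=G$. For odd $k$ put $g=(x-s(y))G$, where $\deg s<R$ and the values $s(j)=\pm1$ are prescribed arbitrarily. The extra factor adds one arc crossing the strip and disjoint from the small copies. In both cases
$$g=x^k+\sum_{i<k}g_i(y)x^i,\qquad\deg g_i\leq(k-i)R .$$

Choose $R'$ with $R<R'<\rho$. Choose a small $\eta$ such that the coefficient $\gamma$ of the monomial $x^k$ in $f+\eta x^k$ is non-zero. The functions
$$h_\delta=f+\eta x^k+\gamma\sum_{i<k}\delta^{(k-i)R'}g_i(y/\delta)\,x^i$$
belong to the restricted deformation and tend to $f+\eta x^k$ as $\delta\to+0$. By (\ref{mu2}), every monomial $x^iy^j$ of $f$ satisfies $j\geq(k-i)\rho$. Therefore $\delta^{-kR'}h_\delta(\delta^{R'}x,\delta y)$ tends to $\gamma g$ coefficientwise.

These polynomials have degree $k$ in $x$, and $g$ is monic, so their roots $x$ stay bounded over $[0,R+1]$. Hence the entire curve $h_\delta=0$ in the strip $0\leq y\leq(R+1)\delta$ is a slightly deformed copy of the picture for $g$. In particular, no other oval meets this strip.

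For $k=3$ we have realized any sequence of $R$ signs on consecutive markers. For $k\geq4$ we have realized any sequence of $r$ forests from $\mathcal F_\nu$ in consecutive gaps. One record contains at most $\mu$ such sequences. \hfill$\Box$
\medskip

\noindent{\it Proof of Theorem \ref{lower} in case} a).
It remains to consider $\rho>3$. The greatest $r$ allowed in Proposition \ref{words} is at least $\rho/5$. By Lemma \ref{trees} we get $N(f)\geq\exp(c'k^2\rho)/\mu$ with an absolute constant $c'>0$. By (\ref{mu2}) this gives (\ref{goal}). \hfill$\Box$

\begin{remark}\rm
For $k=3$ the zero set has at most four arcs and no nested ovals, so there are only $O(\mu^5)$ topological types. Some topological type is therefore shared by exponentially many components. For parabolic singularities in two variables the two classifications almost coincide \cite{II}.
\end{remark}

\section{$J_{3,0}$: dependence on the modulus}
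\label{sj}

This section proves Theorem \ref{modulus}. The construction for $\alpha=0$ uses F.~Pham's splitting of $x^3+y^9$ into $E_6+E_8$ \cite{Ph}. The prohibition for $\alpha>0$ uses the graphs of trigonal curves introduced in \cite{Or} and developed in \cite{DIK}.

\subsection{The case $\alpha=0$}
The curve $x^3+y^4(y-\delta)^5=0$ is an arc with singular points of types $E_6$ and $E_8$. The first has a smoothing with three ovals on one side of the arc. The second has a smoothing with four ovals on any prescribed side, see \cite{Vi}, \cite{simple}. By openness of versality, the two points can be smoothed independently.

\subsection{Passage to a covering of the sphere}
Let $\alpha>0$. A versal deformation consists of the functions $x^3+p(y)x+q(y)$, where $p$ and $q$ are close to $\alpha y^6$ and $y^9$. Suppose that such a function is non-discriminant and has exactly seven ovals. Put $D=4p^3+27q^2$ and $j=4p^3/D$, so that $1-j=27q^2/D$.

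In a fixed small disc $U\subset\C$ centered at 0, the functions $p$, $q$, $D$ have 6, 9 and 18 zeros. We may assume that these are simple and distinct. We call them {\em $p$-points}, {\em $q$-points} and {\em poles}. On $\partial U$ the function $j$ is close to $j_0=4\alpha^3/(4\alpha^3+27)\in(0,1)$.

Take a small closed disc $V$ centered at $j_0$, with $j(\partial U)$ in its interior and no critical values on its boundary. Let $Y$ be the component of $(\CP^1\setminus U)\cup(j^{-1}(V)\cap U)$ containing $\infty$. It is a planar surface, symmetric under conjugation, and its boundary circles cover $\partial V$.

These coverings extend to an equivariant branched covering $Y\to V$. To construct it, extend each of them equivariantly to a disc, so that every symmetric disc has a regular real point over $j_0$. Attach all these discs to one symmetric disc by necks $uv=\mbox{const}$, on which the map is $u+v+\mbox{const}$. The symmetric discs are attached at real points, in the order prescribed by $Y$, with the sign of $uv$ chosen so that the upper halves are joined. The other discs are attached in conjugate pairs. The resulting surface is equivariantly homeomorphic to $Y$ relative to the boundary.

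Replace $j|_Y$ by this covering. We obtain an equivariant topological branched covering $j:\CP^1\to\CP^1$ with the same $p$-points, $q$-points and poles, and with
\begin{equation}
\label{inf}
0<j(\infty)<1 .
\end{equation}
Call its critical points other than the $p$- and $q$-points {\em extra}. We may assume that they are simple and have distinct values.

The real poles divide $\RP^1$ into {\em intervals}. On each of them either $j\geq1$ or $j\leq1$. Call an interval even or odd according to the number of $q$-points in it. The cubic has three real roots where $j\geq1$. The ovals correspond to the even intervals of this kind, and the side of an oval is determined by the sign of $q$ at the ends of its interval. Let $z$ be the number of odd intervals with $j\geq1$. There are $14+2z$ real poles, so the upper half-plane contains $2-z$ poles.

\subsection{Gluing the folds}
On each interval put $\theta=\pm\sqrt{|j-1|}$, changing the sign at each $q$-point. The local extrema of $\theta$ are the real extra critical points. We modify the closed upper half of $\CP^1$, together with the map $j$, in three steps.

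1. Suppose that $\theta$ has several extrema on an interval. Take the monotone piece between two extrema on which $\theta$ varies least. Glue it to the adjacent part of a neighboring piece, identifying points with equal $\theta$. This creates a boundary point with local model $y^3$, which we perturb to $y^3+\delta y$, $\delta>0$. Two extrema disappear and an interior extra critical point appears. Repeat until every interval has at most one extremum.

2. Now $\theta$ is monotone on the odd intervals and has one extremum on each even interval. Glue together the two halves of each even interval, including its ends. The number of real $q$-points is odd, so some interval is odd and the result is again a closed disc $H$. Its boundary consists of the odd intervals.

3. Move the values of the interior extra critical points off the real line.

In these gluings two real $p$-points give one interior $p$-point, and likewise for $q$-points.

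Consider the graph $\Gamma=j^{-1}([0,1])\subset H$. Its vertices are the $p$-points, and the $q$-points are the midpoints of its edges. The exception is the $q$-point of each odd interval with $j\geq1$, where a half-edge ends. We call these $z$ half-edges {\em legs}. Each odd interval with $j\leq1$ contains one edge, called a {\em boundary edge}.

Interior vertices have valence 3, and the ends of boundary edges have valence 2. If there are $v$ interior vertices and $s$ boundary edges, then counting the $p$-points gives
\begin{equation}
\label{vs}
v+s=3 .
\end{equation}

\begin{lemma}
\label{graph}
The graph $\Gamma$ consists of a boundary edge $e_0$ and two arms attached to its ends. Each arm is an interior edge followed either by a loop, or by a boundary edge and a leg. Every interior pole lies inside a loop.
\end{lemma}

\noindent{\it Proof.}
If a face of $\Gamma$ does not meet $\partial H$, then the number of poles in it equals the number of sides of edges facing it. Define the {\em cost} of a component of $\Gamma$ as the number of its legs plus the number of sides facing its bounded complementary regions in the plane. The total cost is then at most $z+(2-z)=2$.

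Each component costs at least 2. Indeed, a tree has at least two legs. If there is just one bounded region, and it has one side, then the third edge at the vertex of this loop leads to a leg. In the remaining cases at least two sides face bounded regions. So $\Gamma$ is connected and has cost exactly 2.

If $\Gamma$ had a bounded region with two sides, it would have no legs and no other cycles. It would then be a cycle with two vertices of valence 2, contrary to (\ref{vs}). Hence $\Gamma$ is a path with a leg or a loop at each end, and its $2-z$ loops enclose all the interior poles. Thus $v=2-z$, and $s=z+1$ by (\ref{vs}). Boundary and interior edges alternate along the path, which gives the stated form. \hfill$\Box$

\subsection{The case $\alpha>0$}
Since $\Gamma$ is connected, each face meeting $\partial H$ is a half-disc. By Lemma \ref{graph} it contains just one pole, which lies on $\partial H$. Its double is a disc covering $\CP^1\setminus[0,1]$ with a single preimage of $\infty$, and hence has no other critical points. The faces inside the loops have degree one. So there are no interior extra critical points, and steps 1 and 3 above did not occur.

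The preimage of the real line cuts each face meeting $\partial H$ by rays going from the pole, alternately, to vertices and to midpoints of edges. The original real poles were simple. So each interior ray starts along a glued even interval, and each such interval gives a ray. The ovals therefore correspond, in their cyclic order, to the sides of full edges facing these faces.

Going around $\Gamma$, we meet the odd interval containing $e_0$, three ovals on one arm, one oval on the inner side of $e_0$, and three ovals on the other arm. If an arm has a leg, its two odd intervals lie in the same gap between ovals. So the only gap with an odd number of $q$-points is the one containing $e_0$. It follows that the ovals are divided as $3+4$ between the two sides of the arc only if $y=\infty$ lies in one of the two gaps adjacent to the middle oval.

Each of these two gaps is a single even interval, glued along a ray that leads to an end of $e_0$. That end lies on $\partial H$, whereas the glued open interval lies in the interior of $H$. So the interval stops before reaching the vertex, and $j<0$ on it. By (\ref{inf}) it cannot contain $\infty$. Theorem \ref{modulus} is proved. \hfill$\Box$

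\end{document}
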